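\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Emax}{\mathcal{E}_{\max}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Quantitative circuit equation of Grover walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\par\noindent
{\bf Abstract}.
We study the Grover walk on a finite graph which is fed through semi-infinite tails. Higuchi and Segawa showed that its long time limit solves a circuit equation. We give a circuit equation which holds at every time step, together with explicit bounds for the energy of the limit, for the time needed to reach it, and for its domain of analyticity. The bounds hold for every graph, boundary and frequency. If the graph has $N$ vertices, maximum degree $\Delta$, and $m$ vertices without a tail, then the energy and the convergence time are at most $N^{O(1)}(2\Delta)^{2m^2}$. We show that the order $m^2\log\Delta$ of the exponent is optimal for $3\le\Delta\le m$. In particular, the worst case on $N$ vertices is $\exp\Theta(N^2\log\Delta)$, and $\exp\Theta(N^2)$ already occurs for planar graphs of maximum degree three. In contrast, on every graph most frequencies obey polynomial bounds. The same construction answers a question of Abrams, Landau, Pommersheim and Srivastava on eigenvalue gaps, in the case of symmetric $(0,1)$-matrices.

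\section{Introduction}

Imagine that a pure tone is played into a cave through its openings. The sound inside builds up until as much energy leaks out as comes in. Knowing the equation of this final state, one still wants to know how loud the cave becomes and how long one has to wait. We answer these two questions for the Grover walk.

The cave is a finite connected simple graph $G_0=(V_0,A_0)$, where $A_0$ is the set of its symmetric arcs. The openings are the vertices of a nonempty set $\delta V_0\subset V_0$, each of which carries a semi-infinite path, called a tail. This model goes back to Feldman and Hillery~\cite{FH}. At time $n$ the tails deliver an inflow $\alpha_n\in\C^{\delta V_0}$, and $\psi_n\in\C^{A_0}$ denotes the state inside the graph, with $\psi_0=0$. If $\alpha_n=z^{-n}\alpha$ with $z=e^{i\theta}$, then $z^n\psi_n$ tends to a stationary state $\phi_z$~\cite{HS19}. Its energy $\E_z=\frac12\|\phi_z\|^2$ is called the comfortability.

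Let us review what is known. Let $M_0$ and $D_0$ be the adjacency and degree matrices of $G_0$, and let $\Pi$ be the projection onto $\C^{\delta V_0}$. The main theorem of Higuchi and Segawa~\cite{HS22} is the circuit equation: there is a potential $\nu_z\in\C^{V_0}$ with
\begin{equation}\label{eq:HS}
 i\sin\theta\,\phi_z(a)=z\nu_z(t(a))-\nu_z(o(a)),\qquad L_z\nu_z=i\sin\theta\,\alpha,
\end{equation}
where $L_z=M_0-\cos\theta\,D_0+i\sin\theta\,\Pi$. They deduce formulas for the scattering matrix and for $\E_z$. They also show that $\phi_z$ is analytic in some disc of radius larger than $1$, so that the singularities of the formulas on the unit circle are removable. The radius, the size of $\phi_z$ and the speed of the convergence are not estimated there for general graphs.

Quantitative results exist in special cases. For $z=\pm1$, the stationary state is described by electric currents and spanning subgraphs~\cite{HSS1,HSS2}. For general $z$, the comfortability has been computed on the complete graph~\cite{HS22}. The speed of the convergence was raised as a problem in~\cite{HS19}. Ishikawa, Kubota and Segawa~\cite{IKS} determined it for regular graphs with the same constant inflow at every vertex, and they proposed the study of the worst inflow. More recent papers treat walks depending on a small parameter, for which resonances approach the unit circle~\cite{KH,HIMSY}; K.~Higuchi~\cite{KH} shows that the comfortability grows near such resonances. The Grover walk has no such parameter. To our knowledge, it has remained open how strongly the graph alone can trap the walker. We measure this by three quantities.

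\begin{definition}[Peak comfortability, convergence time, lifetime]
Let $\Emax$ be the maximum of $\E_z$ over $|z|=1$ and $\|\alpha\|=1$. Let $\tau$ be the least $n$ such that $\|z^n\psi_n-\phi_z\|\le\frac12\|\phi_z\|$ for all $|z|=1$ and all $\alpha$. Let $1/\rho$ be the largest radius such that $\phi_z$ is analytic in $|z|<1/\rho$ for all $\alpha$, and put $\Gamma=(1+\rho)/(1-\rho)$.
\end{definition}

Throughout, $N=|V_0|\ge2$, $r=|\delta V_0|\geq 1$, $m=N-r$, and the integer $\Delta$ is an upper bound for the degrees in $G_0$.

\begin{theorem}[Quantitative circuit equation]\label{thm:main}
Put
\[ \Lambda=2\Delta N^2+5m(2\Delta)^{2m^2+2}. \]
\begin{enumerate}
\item[(i)] For an arbitrary inflow $(\alpha_n)_{n\ge0}$ and every $n\geq 0$,
\begin{equation}\label{eq:grad}
 \psi_n(a)=g_n(o(a))-g_{n-1}(t(a)),
\end{equation}
where $g_n\in\C^{V_0}$ is the unique solution of
\begin{equation}\label{eq:wave}
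 (D_0+\Pi)g_{n+1}-2M_0g_n+(D_0-\Pi)g_{n-1}=2\alpha_n,\qquad g_0=g_{-1}=0.
\end{equation}
If $\alpha_n=z^{-n}\alpha$, these equations give \eqref{eq:HS} as $n\to\infty$.
\item[(ii)] If $\alpha_n=z^{-n}\alpha$, then for every $|z|=1$ and every $n\geq 0$,
\[ \E_z\le\Lambda\|\alpha\|^2,\qquad \|z^n\psi_n-\phi_z\|\le2^{-\lfloor n/(16N^3\Lambda)\rfloor}\|\phi_z\|. \]
\item[(iii)] The stationary state is analytic in $|z|<1+1/(N\Lambda)$.
\end{enumerate}
\end{theorem}

Part (i) is elementary. It is a form of the reduction to two functions on the vertices used in~\cite{HS19,IKS}. The substance lies in (ii) and (iii), which include the frequencies at which $L_z$ is singular. Only the vertices without a tail enter the exponent. Thus all the bounds are polynomial in $N$ when $m$ is bounded, with no assumption on regularity, inflow or frequency.

Tunnelling through $m$ vertices suggests an exponent linear in $m$, so one might suspect that $m^2$ is an artifact of the proof. It is not.

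\begin{theorem}[Optimality]\label{thm:lower}
Let $r\ge1$ and $m\ge23$ be arbitrary. There are graphs with $r$ tails and $m$ further vertices having the following properties.
\begin{enumerate}
\item[(i)] One of them is planar, has maximum degree $3$, and satisfies
\[ \Emax\ge2^{(m-23)^2/16}. \]
\item[(ii)] If $\Delta$ is sufficiently large and $m\ge\Delta$, one of them has maximum degree at most $\Delta$ and satisfies
\[ \Emax\ge\Delta^{(1/8-o(1))m^2}, \]
where $o(1)\to0$ as $\Delta\to\infty$, uniformly in $m$ and $r$.
\end{enumerate}
\end{theorem}

We will see that $\Emax$, $\tau$ and $\Gamma$ always agree up to factors polynomial in $N$ (Proposition~\ref{prop:compare}). Hence the worst case of all three is determined.

\begin{corollary}\label{cor:theta}
Let $N$ be sufficiently large and $3\le\Delta\le N-1$. Over all graphs with $N$ vertices and degrees at most $\Delta$, and over all boundaries, the maximum of each of $\Emax$, $\tau$ and $\Gamma$ is
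\[ \exp\Theta(N^2\log\Delta), \]
with absolute implied constants.
\end{corollary}

We do not determine the best constant in the exponent: for large $\Delta\le m$ our bounds leave it between $1/8$ and $2$. The last theorem shows that the extreme behavior is confined to a small set of frequencies.

\begin{theorem}[Typical frequencies]\label{thm:typical}
Let $\E^{(v)}_z$ be the comfortability for the unit inflow at $v\in\delta V_0$. For every graph and boundary,
\[ \frac1{2\pi}\int_0^{2\pi}\sum_{v\in\delta V_0}\E^{(v)}_{e^{i\theta}}\,d\theta=\frac K2<N, \]
where $K$ is the number of resonances (Section~\ref{sec:res}). Moreover, for $0<\epsilon<1$ there is a set of frequencies of measure at most $2\pi\epsilon$ outside which, for all $\alpha$ and $n$,
\[ \E_z\le\frac{2N}{\epsilon}\|\alpha\|^2,\qquad \|z^n\psi_n-\phi_z\|\le\frac{7N^2}{\epsilon\sqrt{n+1}}\|\alpha\|. \]
\end{theorem}

The upper bound is arithmetic. We eliminate the boundary from \eqref{eq:HS} and use the fact that a nonzero resultant has modulus at least $1$, as in classical root separation bounds~\cite{Mahler}. For the lower bound, we build a subgraph with an exponentially small eigenvalue $\lambda\ne0$ and join it to the boundary by a comb. When $\cos\theta=\lambda$, each tooth of the comb is a barrier of height about $1/|\lambda|$. The idea of raising an exponentially small number to a linear power is that of Mignotte's polynomials~\cite{Mignotte}, which were realized by non-symmetric matrices in~\cite{ALPS}. The comb achieves this effect in an undirected graph. For large degrees we also use the ill-conditioned matrices of Alon and V\~u~\cite{AV}.

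The paper proceeds as follows. Section~2 fixes the model. Section~3 contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:typical}. In Section~4 we construct the graphs of Theorem~\ref{thm:lower} and prove Corollary~\ref{cor:theta}. Section~5 presents an example with $100$ vertices and the application to eigenvalue gaps.

\section{Setting of the model}

\subsection{Graph notation}
An arc $a$ has origin $o(a)$, terminus $t(a)$ and inverse $\bar a$. We write $d(u)$ for the degree of $u$ in $G_0$. The degree including the tail is $\tilde d(u)$, the diagonal entry of $D_0+\Pi$. We regard $\C^{\delta V_0}$ as a subspace of $\C^{V_0}$, and $e_u$ is the standard basis vector at $u$. For $J\subset V_0$, the principal submatrices of $M_0$ and $D_0$ are $M_J$ and $D_J$. The adjacency matrix of a graph $H$ is $M_H$.

Inner products are conjugate linear in the first argument. We put $\|f\|_D^2=\langle f,D_0f\rangle$, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. Recall that $\|D_0^{-1/2}M_0D_0^{-1/2}\|\le1$ and $\|M_0\|\le\Delta$.

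\subsection{Grover walk with an inflow}
The walk moves freely on the tails, so inside the graph it is given by
\begin{equation}\label{eq:walk}
 \psi_{n+1}(a)=2\nu_n(o(a))-\psi_n(\bar a),\qquad
 \nu_n(u)=\frac1{\tilde d(u)}\Big(\alpha_n(u)+\sum_{b\in A_0:\,t(b)=u}\psi_n(b)\Big).
\end{equation}
We write this as $\psi_{n+1}=E\psi_n+B\alpha_n$; the matrix $E$ is called $E_{PON}$ in~\cite{HS22}. The map which sends $(\psi_n,\alpha_n)$ to $\psi_{n+1}$ and the outflow is, up to permutations, a direct sum of Grover matrices. It is therefore unitary, and
\begin{equation}\label{eq:unitary}
 EE^*+BB^*=I,\qquad \|\psi_{n+1}\|^2\le\|\psi_n\|^2+\|\alpha_n\|^2 .
\end{equation}

\subsection{Stationary state and resonances}\label{sec:res}
We recall the convergence theorem of~\cite{HS19}, with a proof, in the form that we need. Let $\mathcal H$ be the span of all the vectors $E^nB\alpha$. Then $\mathcal H^\perp$ is invariant under $E^*$, and $B^*$ vanishes on it. By \eqref{eq:unitary}, $E^*$ maps $\mathcal H^\perp$ isometrically onto itself, with inverse $E$. So $\mathcal H$ reduces $E$, and $E_s=E|_{\mathcal H}$ satisfies $E_sE_s^*+BB^*=I$ on $\mathcal H$.

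Put $K=\dim\mathcal H$. The eigenvalues $\mu_1,\dots,\mu_K$ of $E_s$, counted with multiplicity, are called the \emph{resonances}. Let $E_s^*\eta=\bar\mu\eta$ with $0\ne\eta\in\mathcal H$. Then $B^*\eta\ne0$, since otherwise $\eta$ would be orthogonal to every $E^nB\alpha$. Hence $(1-|\mu|^2)\|\eta\|^2=\|B^*\eta\|^2>0$, and all resonances lie in the open unit disc.

For $\alpha_n=z^{-n}\alpha$ we have $z^n\psi_n=z\sum_{k<n}(zE_s)^kB\alpha$. With $X_z=(I-zE_s)^{-1}$ it follows that
\begin{equation}\label{eq:error}
 \phi_z=zX_zB\alpha,\qquad \phi_z-z^n\psi_n=(zE_s)^n\phi_z .
\end{equation}
For $\eta$ as above, $\langle\eta,\phi_z\rangle=z\langle B^*\eta,\alpha\rangle/(1-z\mu)$. Therefore
\[ \rho=\max_j|\mu_j|. \]
The same formula and \eqref{eq:error} show that, for the worst $\alpha$, the error decays with asymptotic rate exactly $\rho$ at every frequency, including the constant inflow $z=1$.

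\section{Main theorems}

We begin with the circuit equation at finite time.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Since $D_0+\Pi$ is invertible, \eqref{eq:wave} has a unique solution. Formula \eqref{eq:grad} holds for $n=0$. If it holds for $n$, then \eqref{eq:walk} and \eqref{eq:wave} give
\[ 2(D_0+\Pi)\nu_n=2\alpha_n+2M_0g_n-2D_0g_{n-1}=(D_0+\Pi)(g_{n+1}-g_{n-1}). \]
Thus $2\nu_n=g_{n+1}-g_{n-1}$. Inserting this and $\psi_n(\bar a)=g_n(t(a))-g_{n-1}(o(a))$ into \eqref{eq:walk}, we get \eqref{eq:grad} for $n+1$.

Now subtract each of \eqref{eq:grad} and \eqref{eq:wave} at time $n-1$ from the same equation at time $n+1$. For $n\ge1$ we obtain
\begin{align*}
 \psi_{n+1}(a)-\psi_{n-1}(a)&=2\nu_n(o(a))-2\nu_{n-1}(t(a)),\\
 (D_0+\Pi)\nu_{n+1}-2M_0\nu_n+(D_0-\Pi)\nu_{n-1}&=\alpha_{n+1}-\alpha_{n-1}.
\end{align*}
If $\alpha_n=z^{-n}\alpha$, then $\nu_z=\lim_n z^n\nu_n$ exists by \eqref{eq:walk} and \eqref{eq:error}. Multiplying both equations by $-z^n/2$ and letting $n\to\infty$ gives \eqref{eq:HS}.
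\end{proof}

Each vector $E^nB\alpha$ is the state produced by a single pulse, so it has the form $a\mapsto g(o(a))-g'(t(a))$. This function vanishes when $g=g'$ is constant. Hence
\begin{equation}\label{eq:K}
 K\le2N-1 .
\end{equation}

Next we compare our three quantities. Identity \eqref{eq:trace} below is a discrete form of the Wigner--Smith relation between stored energy and resonances~\cite{Smith}. Its integral is an integer, as is the expected return time in~\cite{GVWW}. The estimate of a triangular matrix through its positive real part follows Davies and Simon~\cite{DS}.

\begin{proposition}\label{prop:compare}
For $|z|=1$ put $\omega_j(z)=(1-|\mu_j|^2)/|1-z\mu_j|^2$. Then
\begin{align}
 2\sum_{v\in\delta V_0}\E_z^{(v)}&=\|X_zB\|_{\HS}^2=\sum_{j}\omega_j(z),\label{eq:trace}\\
 \|X_z\|_{\HS}^2&\le\sum_j|1-z\mu_j|^{-2}+\sum_{j<l}\omega_j(z)\omega_l(z).\label{eq:resolvent}
\end{align}
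Moreover, $\|E_s^n\|\le1/2$ whenever $n+1\ge8N^2\Gamma$, and
\begin{equation}\label{eq:compare}
 \frac{\Emax}{N}\le\Gamma\le2N\Emax,\qquad \frac{\Emax}2\le\tau\le16N^3\Emax .
\end{equation}
\end{proposition}

\begin{proof}
From $BB^*=I-E_sE_s^*$ and $|z|=1$ we obtain
\[ Q_z:=X_zBB^*X_z^*=X_z+X_z^*-I . \]
Choose an orthonormal basis of $\mathcal H$ in which $E_s$ is upper triangular. Then $X_z$ is upper triangular with diagonal entries $(1-z\mu_j)^{-1}$. So $(Q_z)_{jj}=\omega_j(z)$, and taking the trace gives \eqref{eq:trace}. For $j<l$ we have $(X_z)_{jl}=(Q_z)_{jl}$. Since $Q_z\ge0$, this entry has squared modulus at most $\omega_j\omega_l$, which proves \eqref{eq:resolvent}.

The Poisson kernel $\omega_j$ has mean $1$ on the unit circle, and its maximum is $(1+|\mu_j|)/(1-|\mu_j|)$. Thus \eqref{eq:trace} gives $2\Emax\le K\Gamma$ and $\Gamma\le2r\Emax$. This proves the first half of \eqref{eq:compare}.

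The function $|1-z\mu_j|^{-2}$ has mean $(1-|\mu_j|^2)^{-1}\le\Gamma$, and $\omega_j\omega_l$ has mean at most $\Gamma$. Since $E_s$ is a contraction, Parseval's identity, \eqref{eq:resolvent} and \eqref{eq:K} give
\[ (n+1)\|E_s^n\|^2\le\sum_{k\ge0}\|E_s^k\|_{\HS}^2
 =\frac1{2\pi}\int_0^{2\pi}\|X_{e^{i\theta}}\|_{\HS}^2\,d\theta
 \le\frac{K(K+1)}2\,\Gamma\le2N^2\Gamma . \]
This proves the claim on $\|E_s^n\|$, and \eqref{eq:error} yields $\tau\le8N^2\Gamma\le16N^3\Emax$. Finally, for $\|\alpha\|=1$, the definition of $\tau$ and \eqref{eq:unitary} give $\frac14\|\phi_z\|^2\le\|\psi_\tau\|^2\le\tau$. So $\tau\ge\Emax/2$.
\end{proof}

It remains to bound $\Emax$. Put $W=V_0\setminus\delta V_0$ and suppose for the moment that $m=|W|\ge1$. Let $C$ be the block of $M_0$ with rows in $\delta V_0$ and columns in $W$. We introduce
\[ Y=D_W^{-1/2}C^{\top},\qquad Z=D_W^{-1/2}M_WD_W^{-1/2}+iYY^* . \]
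The matrix $Z$ has size $m$, however large the boundary is.

\begin{lemma}\label{lem:arith}
Every eigenvalue $\zeta$ of $Z$ is either real or satisfies $\im\zeta\ge(2\Delta)^{-2m^2}$.
\end{lemma}

\begin{proof}
By considering the numerical range, every eigenvalue satisfies $|\re\zeta|\le1$ and $\im\zeta\ge0$. Let $\zeta_1,\dots,\zeta_k$ be the non-real eigenvalues, with multiplicity and in any order. Assume $k\ge1$ and put $y_j=\im\zeta_j$. Since $(C^\top C)_{uu}$ is the number of neighbors of $u$ in $\delta V_0$,
\[ \sum_jy_j=\tr YY^*=\sum_{u\in W}\frac{(C^\top C)_{uu}}{d(u)}\le m . \]

The eigenvalues of $Z$ are the roots of
\[ p(\zeta)=\det(\zeta D_W-M_W-iC^\top C)\in\mathbb Z[i][\zeta], \]
whose leading coefficient is $\det D_W\le\Delta^m$. Let $\bar p$ be the polynomial with conjugated coefficients. No root of $p$ lies in the open lower half plane. So the greatest common divisor of $p$ and $\bar p$ over $\mathbb Q(i)$ has exactly the real roots of $p$, with their full multiplicities. By Gauss's lemma in $\mathbb Z[i]$, there is a polynomial $q\in\mathbb Z[i][\zeta]$ whose roots are $\zeta_1,\dots,\zeta_k$ and whose leading coefficient $q_k$ divides $\det D_W$.

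The polynomials $q$ and $\bar q$ have no common root, so their resultant is a nonzero Gaussian integer. Therefore
\[ 1\le|q_k|^{2k}\prod_{j,l=1}^k|\zeta_j-\bar\zeta_l|
 \le\Delta^{2m^2}\,y_1\prod_{j,l=1}^k(2+y_j+y_l). \]
Here we used $|\zeta_j-\bar\zeta_l|\le2+y_j+y_l$ in general, and $|\zeta_1-\bar\zeta_1|\le y_1(2+2y_1)$ for $j=l=1$. By the inequality of arithmetic and geometric means, the last product is at most $(2+2m/k)^{k^2}$. The number $(1+m/k)^k$ increases with $k$, so it is at most $2^m$. Hence the product is at most $2^{k^2+mk}\le4^{m^2}$, and $y_1\ge(2\Delta)^{-2m^2}$.
\end{proof}

This lemma allows us to control a potential by its boundary data.

\begin{lemma}\label{lem:continuation}
Let $m\ge0$. For all but finitely many $x\in[-1,1]$ the following holds. If $\nu\in\C^{V_0}$ and $c=(M_0-xD_0)\nu$ is supported on $\delta V_0$, then
\[ \|\nu\|_D^2\le\big(\Delta+10m\Delta^2(2\Delta)^{2m^2}\big)\big(\|\Pi\nu\|^2+\|c\|^2\big). \]
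\end{lemma}

\begin{proof}
Let $\nu_W$ and $\nu_\delta$ be the restrictions of $\nu$ to $W$ and $\delta V_0$. The boundary contributes at most $\Delta\|\nu_\delta\|^2$ to $\|\nu\|_D^2$, which settles the case $m=0$. Let $m\ge1$, and assume that $x$ is not an eigenvalue of $Z$. Put $R=(Z-x)^{-1}$.

The rows of $(M_0-xD_0)\nu=c$ in $\delta V_0$ give $\|C\nu_W\|\le\|c\|+2\Delta\|\nu_\delta\|$. So the vector $\xi=iC\nu_W-\nu_\delta$ satisfies
\[ \|\xi\|^2\le\big(\|c\|+(2\Delta+1)\|\nu_\delta\|\big)^2\le10\Delta^2\big(\|c\|^2+\|\nu_\delta\|^2\big). \]
The rows in $W$ read $(M_W-xD_W)\nu_W=-C^\top\nu_\delta$. Adding $iC^\top C\nu_W$ to both sides, we find
\[ D_W^{1/2}\nu_W=RY\xi . \]
Since $R^*-R=R(Z-Z^*)R^*=2iRYY^*R^*$, Lemma~\ref{lem:arith} gives
\[ \|RY\|_{\HS}^2=-\im\tr R=\sum_{\zeta}\frac{\im\zeta}{|\zeta-x|^2}\le m(2\Delta)^{2m^2}, \]
where the sum runs over the eigenvalues of $Z$, and the real ones contribute $0$. The last three displays prove the lemma.
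\end{proof}

Passing from $\nu_z$ to $\phi_z$ in \eqref{eq:HS} requires a division by $\sin\theta$. To do this uniformly near $\theta=0,\pi$, we use a standard estimate for the random walk, whose proof we include.

\begin{lemma}\label{lem:gap}
If $x\in(-1,1)$ is an eigenvalue of $D_0^{-1}M_0$, then $1-|x|\ge1/(\Delta N^2)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a real eigenfunction with $\max|\varphi|=|\varphi(u)|=1$, and choose $\sigma=\pm1$ with $\sigma x=|x|$. Then
\[ (1-|x|)\|\varphi\|_D^2=\sum_{\{v,w\}:\text{ edge}}(\varphi(v)-\sigma\varphi(w))^2 . \]
Some edge satisfies $\sigma\varphi(v)\varphi(w)\le0$. Otherwise $M_0|\varphi|=|x|D_0|\varphi|$, and summing over the vertices would give $|x|=1$. Take a shortest walk from $u$ whose last edge has this property. It has at most $N$ edges, all distinct. The term $|\varphi(v)-\sigma\varphi(w)|$ is at least $\big||\varphi(v)|-|\varphi(w)|\big|$ on each edge, and equals $|\varphi(v)|+|\varphi(w)|$ on the last one. So these terms add up to at least $1$, and their squares add up to at least $1/N$. Since $\|\varphi\|_D^2\le\Delta N$, the claim follows.
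\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Let $\sin\theta\ne0$, and put $x=\cos\theta$, $\nu=\nu_z$ and $f=\nu/(i\sin\theta)$. By \eqref{eq:HS} we have $\phi_z(a)=zf(t(a))-f(o(a))$. As in~\cite{HS22}, this gives
\begin{equation}\label{eq:energy}
 L_zf=\alpha,\qquad \E_z=\langle f,(D_0-xM_0)f\rangle ,
\end{equation}
whether or not $L_z$ is invertible. The vector $b=(M_0-xD_0)f=\alpha-\Pi\nu$ is supported on $\delta V_0$. Since $\langle f,b\rangle$ is real, $\langle\Pi\nu,b\rangle$ is purely imaginary. Hence
\[ \|\Pi\nu\|^2+\|b\|^2=\|\alpha\|^2 . \]
We apply Lemma~\ref{lem:continuation} with $c=i\sin\theta\,b$. For all but finitely many $z$ we get
\begin{equation}\label{eq:nu}
 \|\nu\|_D^2\le\big(\Delta+10m\Delta^2(2\Delta)^{2m^2}\big)\|\alpha\|^2 .
\end{equation}

Let $\{\varphi_j\}$ be a basis which is orthonormal for $\|\cdot\|_D$ and satisfies $M_0\varphi_j=x_jD_0\varphi_j$. Write $f=\sum_jf_j\varphi_j$. Then
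\[ \E_z=\sum_j(1-xx_j)|f_j|^2,\qquad \|\nu\|_D^2=\sum_j(1-x^2)|f_j|^2, \]
\[ \sum_j(x-x_j)^2|f_j|^2=\langle b,D_0^{-1}b\rangle\le\|\alpha\|^2 . \]
We claim that
\begin{equation}\label{eq:scalar}
 1-xx_j\le2(1-x^2)+\Delta N^2(x-x_j)^2 .
\end{equation}
If $|x_j|<1$, divide the identity
\[ (1-xx_j)^2=(1-x^2)(1-x_j^2)+(x-x_j)^2 \]
by $1-xx_j\ge1-|x_j|$ and use Lemma~\ref{lem:gap}. If $|x_j|=1$ and $xx_j\ge0$, then $1-xx_j\le1-x^2$. If $|x_j|=1$ and $xx_j<0$, then $1-xx_j=|x-x_j|\le(x-x_j)^2$. This proves \eqref{eq:scalar}.

From \eqref{eq:nu} and \eqref{eq:scalar} we conclude that
\[ \E_z\le2\|\nu\|_D^2+\Delta N^2\|\alpha\|^2\le\Lambda\|\alpha\|^2 \]
for all but finitely many $z$ on the unit circle. By \eqref{eq:error}, $\E_z$ is continuous there, so the bound holds for all $|z|=1$.

Proposition~\ref{prop:compare} now gives $\Gamma\le2N\Lambda$, and $\|E_s^T\|\le1/2$ for the integer $T=16N^3\Lambda$. Together with \eqref{eq:error}, this completes (ii). Finally, either $\rho=0$, or $1/\rho=1+2/(\Gamma-1)>1+1/(N\Lambda)$. This proves (iii).
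\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
The first assertion follows by integrating \eqref{eq:trace} and using \eqref{eq:K}.

Discard the frequencies at which $\sum_j\omega_j>2K/\epsilon$. By Markov's inequality they have measure at most $\pi\epsilon$. Discard also the frequencies within distance $\pi\epsilon/(2K)$ of $-\arg\mu_j$ for some $\mu_j\ne0$. They too have measure at most $\pi\epsilon$.

For the remaining frequencies, \eqref{eq:trace} gives $\E_z\le(K/\epsilon)\|\alpha\|^2$. We also have $|1-z\mu_j|\ge\sin(\pi\epsilon/(2K))\ge\epsilon/K$. So \eqref{eq:resolvent} gives
\[ \|X_z\|^2\le(K^3+2K^2)/\epsilon^2\le3K^3/\epsilon^2 . \]
By Parseval's identity and \eqref{eq:trace}, the non-increasing sequence $\|E_s^nB\|_{\HS}^2$ has sum $K$. Hence $\|E_s^nB\|^2\le K/(n+1)$, and \eqref{eq:error} gives
\[ \|\phi_z-z^n\psi_n\|=\|X_zE_s^nB\alpha\|\le\frac{\sqrt3\,K^2}{\epsilon\sqrt{n+1}}\|\alpha\| . \]
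It remains to use $K\le2N$ and $4\sqrt3<7$.
\end{proof}

\section{The stationary state for $z$ near $\pm i$}\label{sec:lower}

In this section we solve the circuit equation on a family of graphs at a frequency exponentially close to $\pi/2$.

Let $H$ be a connected graph with a distinguished vertex $h$, and let $m\ge|V(H)|+2$. Put $\ell=\lfloor(m-|V(H)|)/2\rfloor$. We build $G_0$ as follows.
\begin{enumerate}
\item Attach to $H$ the path $u_r,\dots,u_1,s_1,\dots,s_\ell,h$, in which every vertex except $h$ is new.
\item Attach a leaf $w_j$ to each $s_j$. The vertices $s_j$ and $w_j$ form the \emph{comb}.
\item If $m-|V(H)|$ is odd, attach a leaf $u_{r+1}$ to $u_r$.
\end{enumerate}
We take $\delta V_0=\{u_1,\dots,u_r\}$. Exactly $m$ vertices have no tail.

\begin{proposition}\label{prop:comb}
Suppose that $M_H$ is invertible and that $\kappa=|(M_H^{-1})_{hh}|\ge2$. Then there is a frequency with $0<|\cos\theta|\le1/(2\kappa)$ at which the inflow $\alpha=e_{u_1}$ gives $\E_z\ge\kappa^{2\ell}$.
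\end{proposition}

\begin{proof}
Let $J$ consist of the vertices of $H$ and of the comb.

\emph{Step 1: a small nonzero eigenvalue.}
Consider $M_Jg=c$ with $c$ supported on $H$. The rows $w_j$ force $g(s_j)=0$. The rows in $H$ then give $g|_H=M_H^{-1}c$, and the rows $s_j$ determine $g(w_j)$. Taking $c=0$ and $c=e_h$, we see that $M_J$ is invertible and that $|(M_J^{-1})_{hh}|=\kappa$.

Take a real basis $\{\varphi_k\}$ of $\C^J$ with $M_J\varphi_k=\lambda_kD_J\varphi_k$ and $\langle\varphi_k,D_J\varphi_l\rangle=\delta_{kl}$. Then $M_J^{-1}=\sum_k\lambda_k^{-1}\varphi_k\varphi_k^\top$ and $D_J^{-1}=\sum_k\varphi_k\varphi_k^\top$. Hence
\[ \kappa\le\sum_k\frac{\varphi_k(h)^2}{|\lambda_k|},\qquad \sum_k\varphi_k(h)^2=\frac1{d(h)}\le\frac12 . \]
So one of these eigenpairs, say $(\lambda,\varphi)$, satisfies $0<|\lambda|\le1/(2\kappa)$ and $\varphi(h)\ne0$.

\emph{Step 2: growth along the comb.}
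Let $g$ be any solution of $M_Jg=\lambda D_Jg$. Put $a_0=0$, $a_j=g(s_j)$ for $1\le j\le\ell$, and $a_{\ell+1}=g(h)$. The row $w_j$ gives $g(w_j)=a_j/\lambda$. Since $d(s_j)=3$, the row $s_j$ becomes
\[ a_{j+1}+a_{j-1}=(3\lambda-\lambda^{-1})a_j\qquad(1\le j\le\ell). \]
In particular, $g(s_1)=0$ implies $g(h)=0$, so $\varphi(s_1)\ne0$. Moreover,
\[ |3\lambda-\lambda^{-1}|\ge2\kappa-\frac{3}{2\kappa}\ge\kappa+1 . \]
By induction, $|a_{j+1}|\ge(\kappa+1)|a_j|-|a_{j-1}|\ge\kappa|a_j|$. Therefore
\begin{equation}\label{eq:growth}
 |g(h)|\ge\kappa^\ell|g(s_1)| .
\end{equation}

\emph{Step 3: the stationary state.}
Choose $\theta$ with $\cos\theta=\lambda$. Let $f_0$ be $\varphi/\varphi(s_1)$ on $J$ and $0$ elsewhere. The only edge leaving $J$ is $\{s_1,u_1\}$, so $L_zf_0=e_{u_1}$.

Let $f$ be the function in \eqref{eq:energy} which belongs to the stationary state with inflow $e_{u_1}$. Then $L_z(f-f_0)=0$, and so
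\[ 0=\im\langle f-f_0,L_z(f-f_0)\rangle=\sin\theta\,\|\Pi(f-f_0)\|^2 . \]
Thus $f$ vanishes on $\delta V_0$. If $u_{r+1}$ is present, its row in $L_zf=e_{u_1}$ reads $f(u_r)=\lambda f(u_{r+1})$, so $f(u_{r+1})=0$. Hence $f$ is supported on $J$. The row $u_1$ now gives $f(s_1)=1$, and the rows in $J$ give $M_Jf=\lambda D_Jf$. By \eqref{eq:energy} and \eqref{eq:growth},
\[ \E_z=(1-\lambda^2)\|f\|_D^2\ge\frac{15}{16}\,d(h)\,\kappa^{2\ell}\ge\kappa^{2\ell}. \qedhere \]
\end{proof}

We next make $\kappa$ exponentially large. Let $F$ be a connected bipartite graph with invertible adjacency matrix, and let $p,q$ be vertices in opposite classes. Take $k$ copies of $F$, and let $p_j,q_j$ be the copies of $p,q$. Join $q_j$ to $p_{j+1}$ for $1\le j<k$, and join $q_k$ to one vertex of a new triangle. Call the resulting graph $H(F,k)$, and put $h=p_1$. It has $k|V(F)|+3$ vertices.

\begin{lemma}\label{lem:chain}
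The adjacency matrix of $H=H(F,k)$ is invertible, and
\[ |(M_H^{-1})_{hh}|=\tfrac12\chi^{2k},\qquad\text{where }\chi=|(M_F^{-1})_{pq}|. \]
\end{lemma}

\begin{proof}
Let $M'$ be the adjacency matrix of the chain without the triangle. This chain is bipartite. Index the rows of its biadjacency matrix by the class of the $p_j$. Then that matrix is block lower bidiagonal. Its diagonal blocks are the biadjacency matrix of $F$, and its subdiagonal blocks are $e_pe_q^\top$. Hence $M'$ is invertible, and forward substitution shows that $S=(M')^{-1}$ satisfies $|S_{q_kp_1}|=\chi^k$. The diagonal of $S$ vanishes, because the chain is bipartite.

The adjacency matrix of a triangle is invertible, and its inverse has diagonal entries $-1/2$. So the Schur complement of the triangle in $M_H$ is $M'+\frac12e_{q_k}e_{q_k}^\top$. As $S_{q_kq_k}=0$, this matrix has the inverse $S-\frac12Se_{q_k}e_{q_k}^\top S$. The $(h,h)$ entry of the inverse is $-\frac12\chi^{2k}$.
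\end{proof}

When $G_0$ is built from $H(F,k)$, each $p_j$ and each $q_j$ gains exactly one edge, and the other vertices of the copies of $F$ gain none. All remaining vertices have degree at most $3$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Let $F$ be the hexagon $v_1v_2\cdots v_6$ with a leaf $p$ at $v_1$ and a leaf $q$ at $v_4$. With rows $p,v_2,v_6,v_4$ and columns $v_1,v_3,v_5,q$, its biadjacency matrix is
\[ \begin{bmatrix}1&0&0&0\\1&1&0&0\\1&0&1&0\\0&1&1&1\end{bmatrix}. \]
The first column of the inverse is $(1,-1,-1,2)^\top$, so $\chi=2$. Take $H=H(F,k)$ with $k=\lfloor m/16\rfloor\ge1$. Then $G_0$ has maximum degree $3$, and it is planar because its cycles are pairwise disjoint. We have $\kappa=2^{2k-1}\ge2$ and
\[ 2k-1\ge\frac{m-23}8,\qquad 2\ell\ge m-8k-4\ge\frac{m-8}2 . \]
Proposition~\ref{prop:comb} gives $\Emax\ge2^{2\ell(2k-1)}\ge2^{(m-23)^2/16}$.

(ii) We use the following theorem of Alon and V\~u~\cite{AV}: the largest possible modulus of an entry of the inverse of an invertible $d\times d$ matrix with entries in $\{0,1\}$ is $d^{(1/2+o(1))d}$.

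Put $d=\lfloor\Delta/\log\Delta\rfloor$, and regard an extremal matrix as the biadjacency matrix of a bipartite graph. Let $p,q$ be the vertices which index the largest entry of the inverse. This entry is nonzero, so $p$ and $q$ lie in the same connected component $F$. Then $M_F$ is invertible, $|V(F)|\le2d$, and $\chi=d^{(1/2+o(1))d}$.

Take $H=H(F,k)$ with $k=\lfloor m/(4d)\rfloor$. For large $\Delta$, all degrees in $G_0$ are at most $d+1\le\Delta$. Since $m\ge\Delta$,
\[ kd\ge\Big(\frac14-\frac1{\log\Delta}\Big)m,\qquad
 2\ell\ge\frac m2-4\ge\Big(\frac12-\frac4\Delta\Big)m . \]
Also $\log d=(1-o(1))\log\Delta$. Thus $\kappa=\frac12\chi^{2k}\ge\Delta^{(1/4-o(1))m}$, and
\[ \Emax\ge\kappa^{2\ell}\ge\Delta^{(1/8-o(1))m^2}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:theta}]
By \eqref{eq:compare}, it suffices to treat $\Emax$. The upper bound follows from Theorem~\ref{thm:main}(ii). For the lower bound take $r=1$, so that $m=N-1\ge\Delta$. Use Theorem~\ref{thm:lower}(ii) if $\Delta$ exceeds a suitable absolute constant, and Theorem~\ref{thm:lower}(i) otherwise.
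\end{proof}

\section{Examples: Hexagonal chain and mirrored comb}

\subsection{A graph with $100$ vertices}
Take $r=1$ and $m=99$ in the proof of Theorem~\ref{thm:lower}(i). The graph consists of a chain of $6$ hexagonal blocks ending in a triangle, a comb with $24$ teeth, and one boundary vertex. It has $106$ edges, and $\kappa=2^{11}$. Let the inflow have modulus $1$.

For the constant inflow through a single tail, the stationary state is constant~\cite{HSS1}, so $\E_1=106$. By Theorem~\ref{thm:typical}, the mean of the comfortability over all frequencies is less than $100$. By Lemma~\ref{lem:gap}, the relaxation time of the random walk is at most $3\cdot10^4$. Nevertheless, Propositions~\ref{prop:comb} and~\ref{prop:compare} give
\[ \Emax\ge2^{528},\qquad \tau\ge2^{527}>10^{158}. \]
So at one frequency, which satisfies $|\cos\theta|\le2^{-12}$, the stationary circuit equation fails to describe the walk during the first $10^{158}$ steps. Equations \eqref{eq:grad} and \eqref{eq:wave} remain exact throughout.

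\subsection{Eigenvalue gaps of graphs}
By Mahler's inequality~\cite{Mahler}, two distinct eigenvalues of an $N\times N$ matrix with entries in $\{0,1\}$ differ by at least $N^{-O(N^2)}$; see~\cite{ALPS}. Abrams, Landau, Pommersheim and Srivastava~\cite{ALPS} constructed non-symmetric $(0,1)$-matrices with gap at most $2^{-(1/64-o(1))N^2}$, and they asked for the true order in the symmetric case. We settle this for $(0,1)$-matrices by combining the comb with the mirror symmetry familiar from Wilkinson's tridiagonal example, which is recalled in~\cite{ALPS}.

\begin{corollary}
There are simple graphs on $N$ vertices with two distinct adjacency eigenvalues at distance at most $N^{-(1/64-o(1))N^2}$. Hence the smallest gap of a symmetric $N\times N$ $(0,1)$-matrix is $\exp(-\Theta(N^2\log N))$.
\end{corollary}

\begin{proof}
Take $J$, $\kappa$ and $\ell$ from the proof of Theorem~\ref{thm:lower}(ii), with $m=\Delta=\lfloor(N-1)/2\rfloor$. Then $(\kappa-2)^\ell\ge N^{(1/64-o(1))N^2}$.

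Repeat Steps 1 and 2 of the proof of Proposition~\ref{prop:comb} with the identity matrix in place of $D_J$. We obtain an eigenvalue $\lambda$ of $M_J$ with $0<|\lambda|\le1/\kappa$, which has an eigenvector not vanishing at $s_1$. The coefficient in the recursion is now $\lambda-\lambda^{-1}$, of modulus at least $\kappa-1$. So every $g\in\ker(M_J-\lambda)$ satisfies $|g(h)|\ge(\kappa-2)^\ell|g(s_1)|$. Let $g$ be the normalized orthogonal projection of $e_{s_1}$ onto this kernel. Then
\[ 0<g(s_1)\le(\kappa-2)^{-\ell}. \]

Take two copies of the graph induced on $J$, and join both copies of $s_1$ to a new vertex $u$. Let $M$ be the adjacency matrix. We write vectors as (first copy, value at $u$, second copy). Then $(g,0,-g)$ is an eigenvector of $M$ for $\lambda$, while $\Phi=(g,0,g)$ satisfies
\[ (M-\lambda)\Phi=2g(s_1)e_u . \]

We claim that $\Phi$ is orthogonal to $\ker(M-\lambda)$. Let $(\eta_1,c,\eta_2)$ be in this kernel. Pairing it with the last equation gives $c=0$. Hence $\eta_1,\eta_2\in\ker(M_J-\lambda)$, and the row $u$ gives $\eta_1(s_1)+\eta_2(s_1)=0$. By the choice of $g$, this means $\langle g,\eta_1+\eta_2\rangle=0$, as claimed.

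By the spectral theorem, $M$ has an eigenvalue $\lambda'\ne\lambda$ with
\[ |\lambda'-\lambda|\le\frac{\|(M-\lambda)\Phi\|}{\|\Phi\|}=\sqrt2\,g(s_1)\le\sqrt2\,(\kappa-2)^{-\ell}. \]
The graph has $2|J|+1\le N$ vertices, and we add isolated vertices if necessary.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{ALPS} A.~Abrams, Z.~Landau, J.~Pommersheim and N.~Srivastava, On eigenvalue gaps of integer matrices, arXiv:2212.07032.

\bibitem{AV} N.~Alon and V.~H.~V\~u, Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs, J. Combin. Theory Ser. A {\bf 79} (1997), 133--160.

\bibitem{DS} E.~B.~Davies and B.~Simon, Eigenvalue estimates for non-normal matrices and the zeros of random orthogonal polynomials on the unit circle, J. Approx. Theory {\bf 141} (2006), 189--213.

\bibitem{FH} E.~Feldman and M.~Hillery, Quantum walks on graphs and quantum scattering theory, arXiv:quant-ph/0403066.

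\bibitem{GVWW} F.~A.~Gr\"unbaum, L.~Vel\'azquez, A.~H.~Werner and R.~F.~Werner, Recurrence for discrete time unitary evolutions, Comm. Math. Phys. {\bf 320} (2013), 543--569.

\bibitem{KH} K.~Higuchi, Resonant tunneling effect for quantum walks on directed graphs, arXiv:2504.15584.

\bibitem{HIMSY} K.~Higuchi, R.~Ishikawa, H.~Morioka, E.~Segawa and E.~Yoshimura, Resonant scattering for tunable quantum walks on graphs with tails, arXiv:2602.03192.

\bibitem{HSS1} Yu.~Higuchi, M.~Sabri and E.~Segawa, Electric circuit induced by quantum walk, arXiv:2002.05261.

\bibitem{HSS2} Yu.~Higuchi, M.~Sabri and E.~Segawa, A comfortable graph structure for Grover walk, arXiv:2201.01926.

\bibitem{HS19} Yu.~Higuchi and E.~Segawa, Dynamical system induced by quantum walk, arXiv:1812.04730.

\bibitem{HS22} Yu.~Higuchi and E.~Segawa, Circuit equation of Grover walk, arXiv:2211.00920.

\bibitem{IKS} A.~Ishikawa, S.~Kubota and E.~Segawa, A convergence time of Grover walk on regular graph to stationary state, arXiv:2210.08420.

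\bibitem{Mahler} K.~Mahler, An inequality for the discriminant of a polynomial, Michigan Math. J. {\bf 11} (1964), 257--262.

\bibitem{Mignotte} M.~Mignotte, Some useful bounds, in: Computer Algebra, Springer, 1982, 259--263.

\bibitem{Smith} F.~T.~Smith, Lifetime matrix in collision theory, Phys. Rev. {\bf 118} (1960), 349--356.

\end{thebibliography}
\end{small}

\end{document}
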